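\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Higher connectedness of the varieties arising\\ in the Deligne-Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{oq}[tm]{Comments and open questions}
\newcommand{\C}{{\bf C}}
\newcommand{\kk}{{\bf k}}
\newcommand{\X}{{\cal X}}
\newcommand{\tX}{\tilde{\cal X}}
\newcommand{\PP}{{\cal P}}
\newcommand{\U}{{\cal U}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\git}{/\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\par\nopagebreak}
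\begin{document}
\maketitle

\begin{abstract}
Consider the variety of tuples of complex $n\times n$-matrices which lie in the
closures of given conjugacy classes and have sum $0$ or product $I$. Kostov
proved that it is connected when one class has distinct eigenvalues and
irreducible tuples exist; connectedness is now known in general. We compute the
next homotopy groups. Let $r_j$ be the smallest rank of a scalar shift of a
matrix from the $j$-th class and set $\kappa=\sum r_j-2n$. For $\kappa\geq 1$
the variety is simply connected. For $\kappa\geq 6$ and $n\neq 4$ its natural
map to the product of the closures (times the loop space of $SU(n)$ in the
multiplicative case) is $(2\kappa+3)$-connected. Nothing is assumed about the
eigenvalues or the Jordan normal forms, and the number $2\kappa+3$ is optimal
for all such $n$ and $\kappa$.\\

{\bf AMS classification index:} 15A24, 14M35, 14F35, 16G20
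\end{abstract}

\section{Introduction}

Let $n\geq 2$ and $G=GL(n,\C)$. Fix conjugacy classes $c_j\subset gl(n,\C)$
whose traces add up to $0$, or classes $C_j\subset G$ whose determinants
multiply to $1$; here $j=1,\ldots,p+1$. The {\em Deligne-Simpson problem (DSP)}
asks when these classes contain an irreducible tuple with sum $0$, resp. with
product $I$. Its additive version is solved in \cite{CB3}, its multiplicative
version in \cite{CBS}, \cite{CBH} and \cite{Sh1}. We study the topology of the
varieties
\[ \overline{\cal V}=\{(A_j)\mid A_j\in\bar c_j,\ A_1+\ldots+A_{p+1}=0\},\]
\[ \overline{\cal W}=\{(M_j)\mid M_j\in\bar C_j,\ M_1\ldots M_{p+1}=I\}.\]

The {\em multiplicities} of the class of a matrix $A$ are the non-zero numbers
$\dim\ker(A-\lambda)^a-\dim\ker(A-\lambda)^{a-1}$, $\lambda\in\C$, $a\geq 1$.
Denote those of the $j$-th class by $m_{j,1}\geq\ldots\geq m_{j,l_j}$. The class
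has dimension $d_j=n^2-\sum_sm_{j,s}^2$, and
$r_j:=n-m_{j,1}=\min_\lambda{\rm rank}(A-\lambda)$. The eigenvalues are
{\em generic} if there is no $k$, $0<k<n$, for which one can pick $k$ of them
from every class with total sum $0$, resp. total product $1$. Simpson's
inequalities
\[ (\alpha_n)\ \ \sum_jd_j\geq 2n^2-2,\qquad\qquad
(\beta_n)\ \ \sum_{i\neq j}r_i\geq n\ \ \mbox{for all }j \]
are necessary for the existence of irreducible tuples, see \cite{Si}, \cite{Ko}.

Kostov \cite{Ko} proved that $\overline{\cal V}$ and $\overline{\cal W}$ are
connected if one class has distinct eigenvalues and the DSP is solvable, and he
asked whether these two assumptions are needed. They are not: the quotients
$\overline{\cal V}\git G$ and $\overline{\cal W}\git G$ are always empty or
irreducible. For $\overline{\cal V}$ this is due to Crawley-Boevey \cite{CB1},
\cite{CB2}. For $\overline{\cal W}$ it is due to Hausel, Letellier and
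Rodriguez-Villegas \cite{HLR} and Letellier \cite{Le} when the eigenvalues are
generic, and to Shu \cite{Sh2} in general. We show that connectedness is the
first case of a statement about all homotopy groups in a range, and we find
that range.

\medskip
{\bf Convention.} {\em The letter $\X$ stands for either $\overline{\cal V}$ or
$\overline{\cal W}$. In the multiplicative case we write
$M_j=\exp(2\pi iA_j)$, the eigenvalues of $A_j$ having real parts in $[0,1)$.
This identifies $\bar C_j$ with the closure of a class $c_j\subset gl(n,\C)$.}
\medskip

A point of $\overline{\cal W}$ defines the loop
$t\mapsto e^{2\pi itA_1}\ldots e^{2\pi itA_{p+1}}$, $t\in[0,1]$. It lies in the
component $\Lambda\simeq\Omega SU(n)$ of the based loop space of $G$ on which
the determinant has degree $\sum\tr c_j$. In the additive case let $\Lambda$ be
a point. In both cases we get a map
\[ \iota:\X\longrightarrow\PP:=\bar c_1\times\ldots\times\bar c_{p+1}\times\Lambda .\]
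Each $\bar c_j$ retracts onto the class of its semisimple parts, so it has the
homotopy type of a flag manifold. In particular $\PP$ is simply connected. A
map is {\em $N$-connected} if it is bijective on $\pi_i$ for $i<N$ and
surjective for $i=N$.

\begin{defi}
Set $\kappa=r_1+\ldots+r_{p+1}-2n$. Denote by $\xi$ the minimum of
\begin{equation}\label{xi}
\sum_{j=1}^{p+1}\Big(n'n''-\sum_sm'_{j,s}m''_{j,s}\Big)-2n'n''
\end{equation}
over all splittings $m_{j,s}=m'_{j,s}+m''_{j,s}$ into non-negative integers such
that $n'=\sum_sm'_{j,s}$ and $n''=\sum_sm''_{j,s}$ are positive and independent
of $j$.
\end{defi}

The expression (\ref{xi}) occurs in \cite{Ko} as the dimension of a space of
extensions. Our main result, proved in Section~\ref{prtm}, is

\begin{tm}\label{main}
1) If $\xi\geq 1$, then $\X$ is non-empty and connected. If $\xi\geq 2$ (in
particular, if $\kappa\geq 1$), then it is simply connected. If $\xi\geq 1$ and
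the classes are diagonalizable, then $\iota$ is $(2\xi-1)$-connected.

2) Let $\kappa\geq 1$, the eigenvalues and the Jordan normal forms being
arbitrary. For $n\neq 4$ the map $\iota$ is $(2\kappa+1)$-connected, and it is
$(2\kappa+3)$-connected if $\kappa\geq 6$. For $n=4$ it is
$(2\kappa-1)$-connected.

3) Let $n\neq 4$. Suppose that the classes are diagonalizable with generic
eigenvalues, that $c_{p+1}$ has distinct eigenvalues and that $(\alpha_n)$ and
$(\beta_n)$ hold. Then $\iota$ is $(2\kappa+3)$-connected and is not
$(2\kappa+4)$-connected.
\end{tm}

Thus for $n\neq 4$, $\kappa\geq 6$ and $i\leq 2\kappa+2$ one has
\[ \pi_i(\overline{\cal V})\cong\prod_j\pi_i(\bar c_j),\qquad
\pi_i(\overline{\cal W})\cong\pi_{i+1}(SU(n))\times\prod_j\pi_i(\bar C_j).\]
For unipotent classes the second group is just $\pi_{i+1}(SU(n))$. Classes as in
part 3) exist for all $n\neq 4$ and $\kappa\geq 1$: take $p=n+\kappa+1$ and
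$r_1=\ldots=r_p=1$. Hence the number $2\kappa+3$ in part 2) cannot be increased
for any pair $(n,\kappa)$. The next two examples show that this number cannot be
reached without a restriction on $n$ and one on $\kappa$.

\begin{ex}\label{four}\rm
Let $n=4$, $p\geq 3$. Take diagonalizable classes $c_j$ with generic
eigenvalues, with multiplicities $(2,2)$ for $j\leq p$ and $(1,1,1,1)$ for
$j=p+1$. Then $\kappa=2p-5$. For $j\leq p$ the operator
$A_j-\frac12\tr A_j$ on $\bigwedge^2\C^4$ (with $A_j$ acting as a derivation)
has image $L_j\oplus L_j^{-1}$, where the line bundle $L_j$ is the determinant
of an eigenspace. On $\overline{\cal V}$ these $p$ operators have no common
kernel, by genericity. So $\bigoplus_j(L_j\oplus L_j^{-1})$ has there a trivial
subbundle of rank $6$, and its Chern class of degree $4p-8=2\kappa+2$ vanishes.
This class is non-zero on $\PP$. Hence $\iota$ is not $(2\kappa+2)$-connected.
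\end{ex}

\begin{ex}\rm
Let $n=2m\geq 6$, $p=3$, with generic eigenvalues. Let $c_1$, $c_2$ be
diagonalizable with multiplicities $(m,m)$, let $c_3$ be nilpotent of rank $1$
and let $c_4$ have distinct eigenvalues. Then $\kappa=0$ and $\xi=2$, see
Proposition~\ref{xikappa}. No tuple has $A_3=0$, for the other three classes
violate $(\alpha_n)$. Theorem~\ref{flagged} below therefore gives
$\pi_2(\overline{\cal V})\cong\pi_2(\PP)\oplus{\bf Z}$, and $\iota$ is not
$3$-connected.
\end{ex}

The closest earlier results on higher topology known to us are the stabilization
of Kac polynomials, and so of the Betti numbers of smooth quiver varieties
(Hennecart \cite{He1}, Zveryk \cite{Zv}), and the comparison of the homotopy
groups of moduli of stable parabolic connections and bundles in higher genus
(Das and Roy \cite{DR}). Our first step, the projection to parabolic bundles
with a count of their endomorphisms, is the method by which Crawley-Boevey
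\cite{CB1} and Soibelman \cite{So} prove irreducibility. General position alone
does not give the theorem, because $\X$ is singular. The singularities caused by
non-generic eigenvalues are handled by a partial Poincar\'e duality
(Lemma~\ref{duality}). Its proof uses Davison's local models \cite{Da} and a
topological version of the Fourier transform used by Hausel \cite{Ha}. The
singularities of the closures $\bar c_j$ are handled by
Proposition~\ref{level}.

\begin{oq}\rm
1) We do not know whether $6$ is the smallest possible threshold in part 2). For
$n=4$ there remains a gap between our bound $2\kappa-1$ and the upper bound
$2\kappa+1$ of Example~\ref{four}.

2) For an individual tuple outside part 3) we do not claim that our bounds are
exact. What is the exact connectivity of $\iota$?

3) The theorem concerns closures of classes. The set of tuples from the classes
themselves can be disconnected when $\xi=1$, see the second example in
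\cite{Ko}.
\end{oq}

\section{Preparation for the proof of Theorem \protect\ref{main}}
\subsection{Known facts and auxiliary propositions}\label{facts}

The propositions stated here are proved in Subsection~\ref{prprop}. Unless
stated otherwise, (co)homology has coefficients in an arbitrary prime field
$\kk$. For a locally closed set $Z$, $\kk_Z$ is its constant sheaf extended by
zero; restrictions of complexes are extended by zero as well.

\medskip\noindent{\bf A) Adding flags.}

Let $\lambda_{j,s}$ be the eigenvalue of $c_j$ to which $m_{j,s}$ belongs.
Denote by $\tilde c_j$ the variety of pairs formed by a matrix $A$ and a flag
$0=F_0\subset\ldots\subset F_{l_j}=\C^n$ with
\[ \dim F_s/F_{s-1}=m_{j,s},\qquad (A-\lambda_{j,s})F_s\subset F_{s-1}.\]
It is an affine bundle over a flag manifold $Fl_j$ and has dimension
$2\dim Fl_j$. It maps properly onto $\bar c_j$, isomorphically over $c_j$, see
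\cite{KP}, \cite{CB5}. Pulling $\iota$ back to $\prod\tilde c_j$ one obtains
$\tilde\iota:\tX\to\tilde\PP=\prod\tilde c_j\times\Lambda$. We give $\tX$ the
scheme structure defined in the manifold $\prod\tilde c_j$ by the sum or product
relation. Locally this is a system of $n^2-1$ equations.

For a nilpotent $N\times N$-matrix $x$ set $w_s(x)=\dim\ker x^s$; this is a
concave sequence. Let $c$ be a nilpotent class with multiplicities
$m=m_1\geq m_2\geq\ldots$, completed by zeros. Then $x\in\bar c$ if and only if
all the numbers $t_s=w_s(x)-w_s(c)$ are $\geq 0$. As in \cite{KP}, let $c^-$ be
the nilpotent class with multiplicities $m_2,m_3,\ldots$. For $x\in\bar c$ let
${\cal S}_x$ be the set of $m$-dimensional subspaces $S\subset\ker x$ such that
$x$ induces on $\C^N/S$ an element of the closure of $c^-$.

\begin{prop}\label{schubert}
1) The set ${\cal S}_x$ is a Schubert variety. Its cells are labelled by the
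partitions $\nu=(\nu_1\geq\nu_2\geq\ldots)$ with at most $m$ non-zero parts such
that
\begin{equation}\label{cells}
\nu_{1+t_s+m-m_{s+1}}\leq t_{s+1}\qquad\mbox{for all }s\geq 0.
\end{equation}

2) The fibres of $\tX\to\X$ are connected and simply connected, and this map is
bijective on $\pi_0$ and $\pi_1$.
\end{prop}

\noindent{\bf B) The form $q$.}

Consider the star-shaped quiver with vertices $0$ and $(j,s)$, $1\leq s<l_j$. A
{\em dimension vector} $\beta$ is a collection of non-negative integers indexed
by the vertices. Its {\em rank} is $\beta_0$. Its multiplicities are the
possibly negative numbers $m_{j,s}(\beta)=\beta_{j,s-1}-\beta_{j,s}$, where
$\beta_{j,0}=\beta_0$ and $\beta_{j,l_j}=0$. Let $\alpha$ be the vector with
multiplicities $m_{j,s}$. The Tits form of the quiver is
\[ q(\beta)=\beta_0^2-\frac12\sum_j\Big(\beta_0^2-\sum_sm_{j,s}(\beta)^2\Big).\]
It is positive definite on vectors of rank $0$. Set
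$(\beta,\gamma)=q(\beta+\gamma)-q(\beta)-q(\gamma)$. If $\beta$, $\gamma$ have
multiplicities $m'$, $m''$, then (\ref{xi}) equals $-(\beta,\gamma)$.

\begin{prop}\label{ineq}
Let $\xi\geq 1$. If $\alpha$ is the sum of non-zero dimension vectors
$\beta_1,\ldots,\beta_u$ of which at least two have positive rank, then
$u-\sum q(\beta_i)\leq 2-\xi-q(\alpha)$.
\end{prop}

\begin{prop}\label{xikappa}
1) Let $\kappa\geq 1$. Then $\xi\geq\max(\kappa,2)$. If $n\neq 4$, then
$\xi\geq\kappa+1$, and $\xi=\kappa+2$ for $\kappa\geq 4$.

2) If $c_{p+1}$ has distinct eigenvalues and $(\alpha_n)$, $(\beta_n)$ hold,
then $\xi\geq 1$, and $\xi=\kappa+2$ for $n\neq 4$.
\end{prop}

One has $\X\neq\emptyset$ whenever $\alpha$ is a positive root, see \cite{CB1},
\cite{CB3} and \cite[Theorem 1.3]{CB5}. For $\kappa\geq 0$ the vector $\alpha$
lies in the fundamental region, so
\begin{equation}\label{nonempty}
\kappa\geq 0\quad\Longrightarrow\quad\X\neq\emptyset .
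\end{equation}

\noindent{\bf C) Parabolic bundles.}

Fix distinct points $a_0,\ldots,a_{p+1}\in{\bf P}^1$. A {\em parabolic bundle}
is a vector bundle on ${\bf P}^1$ with a flag in its fibre at each $a_j$,
$j\geq 1$. Those of a given degree, with flags having the multiplicities of
$\beta$, form a smooth irreducible stack of dimension $-q(\beta)$. Their sheaves
of parabolic endomorphisms have Euler characteristic $q(\beta)$.

In the multiplicative case let $\fB$ be this stack for $\beta=\alpha$ and degree
$\sum\tr c_j$. In the additive case let $\fB=[\prod Fl_j/G]$; this is the open
substack on which the vector bundle is trivial. The stack $\fX=[\tX/G]$
parametrizes the bundles $E\in\fB$ together with a logarithmic connection whose
residues preserve the flags and act by $-\lambda_{j,s}$ on their successive
quotients. For $\overline{\cal V}$ these are the Fuchsian systems with residua
$A_j$. For $\overline{\cal W}$ this is the analytic isomorphism given by
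Deligne's canonical extension, see \cite{De} and \cite[\S 6]{CB5}. We use on
$\fX$ the algebraic structure coming from connections, and we denote by
$\pi:\fX\to\fB$ the projection.

Locally on $\fB$ the connections on $E$ are the solutions of an inhomogeneous
linear system depending algebraically on $E$. The cokernel of its linear part is
dual to $\End E$, and the obstruction vanishes on the scalars because of the
choice of the degree, see \cite[\S 7]{CB5} and \cite{So}. Hence:

\smallskip
{\em Every $E$ with $\End E=\C$ lies in the image of $\pi$. Over a reduced
locally closed substack of this image on which $\dim\End E=\epsilon$ is
constant, $\pi$ is an affine bundle of rank $\epsilon-q(\alpha)$.}

\begin{prop}\label{same}
The map $\tilde\iota$ is $N$-connected if and only if $\pi$ is.
\end{prop}

The {\em layers} of an endomorphism $Y$ are the non-zero quotients
$\ker(Y-\lambda)^a/\ker(Y-\lambda)^{a-1}$. For $Y\in\End E$ they are parabolic
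bundles, with the induced flags. The {\em type} of $Y$ records their dimension
vectors and degrees, grouped according to the eigenvalues, but not the
eigenvalues themselves. The next estimate is of a kind going back to Laumon
\cite{La}, compare \cite{So}.

\begin{prop}\label{pairs}
The pairs $(E,Y)$ of a given type, with $u'$ eigenvalues and with layers of
dimension vectors $\beta_1,\ldots,\beta_u$, form a constructible set of
dimension $\leq u'-\sum q(\beta_i)$ in the stack of all pairs.
\end{prop}

\noindent{\bf D) Local models.}

Let ${\bf R}$ be the scheme of representations of dimension $\alpha$ of the
deformed, resp. multiplicative, preprojective algebra attached to the classes in
\cite{CB3}, \cite{CBS}. The group ${\bf G}=G\times{\bf G}_0$ acts on it, where
${\bf G}_0=\prod GL(\alpha_{j,s},\C)$. The quotient ${\bf R}\git{\bf G}_0$ is
homeomorphic to $\X$, see \cite{KP}, \cite[\S 9]{CB4}, \cite[\S 1.2]{Sh1}.
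Moreover $\tX={\bf R}^{st}/{\bf G}_0$, where ${\bf R}^{st}$ consists of the
representations generated by their space at the vertex $0$. The spaces along a
leg are then the quotients $\C^n/F_s$.

Let $x=\bigoplus_{i\in J}S_i^{\oplus n_i}\in{\bf R}$, the $S_i$ being simple and
pairwise non-isomorphic. Its stabilizer is $G'=\prod GL(n_i,\C)$. We use the
following local structure theorem.

\smallskip
{\em There is a quiver with vertex set $J$ and Tits form
$(k_i)\mapsto q(\sum k_i\dim S_i)$ with this property. Let $R$ be its space of
representations of dimension $(n_i)$ and let $\mu:T^*R\to{\rm Lie}\,G'$ be the
moment map. Then a saturated neighbourhood of $x$ in ${\bf R}$ is
${\bf G}$-equivariantly isomorphic, as a complex space, to a saturated
neighbourhood of $[1,0]$ in ${\bf G}\times_{G'}\mu^{-1}(0)$.}
\smallskip

Here ``saturated'' means ``preimage of an open subset of the affine quotient''.
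This is the analytic form of the \'etale neighbourhood theorem
\cite[Theorem 5.11]{Da}; for the additive case see also \cite[\S 4]{CB4}. It
applies because the algebras become 2-Calabi-Yau when the quiver is enlarged by
vertices at which $\alpha$ is $0$, see \cite[Theorem 1.2]{KS} and \cite{CBK}. It
is used in this way in \cite{He2}.

Write $J=J_+\sqcup J_0$ according as $S_i$ has positive or zero rank.
Accordingly $G'=H\times G_0$ and $\mu=(\mu_+,\mu_0)$. Call a point of $T^*R$
{\em stable} if, as a representation of the doubled quiver, it is generated by
its spaces at $J_+$. The group $G_0$ acts freely on stable points. Set
\[ \Z=\{(v,v^*,t)\in T^*R\times\C\mid (v,v^*)\mbox{ is stable},\
\mu_0=tI\}/G_0 .\]
This is a manifold, and so is $\Z_0=\{t=0\}$, of dimension
$2\dim R-2\dim G_0$. For $t\neq 0$ stability is automatic, as one sees by taking
the trace of $\mu_0$ on a quotient supported on $J_0$. The {\em local model} is
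$\U=\{\mu_+=0\}\subset\Z_0$.

The map $\Z\to(T^*R\times\C)\git G_0$ is projective, see \cite{Ki}. Its fibre
over the origin is called the {\em core}; it lies in $\U$. The dilations
$(\tau v,\tau v^*,\tau^2t)$, $\tau\to 0$, move every compact set into any given
neighbourhood of the core. So $\Z_0$ and $\U$ have the homotopy type of the
core. The same holds for the preimages $\U_\varepsilon\subset\U$ of small
conical neighbourhoods of the vertex of $\mu^{-1}(0)\git G'$. Restriction from
$\U$ to $\U_\varepsilon$ is bijective on Borel-Moore homology as well.

\begin{prop}\label{models}
Every point of $\X\git G$ has a basis of neighbourhoods whose preimages in $\tX$
are isomorphic to $G\times_H\U_\varepsilon$ for a local model $\U$. The core of
$\U$ is a fibre of $\tX\to\X$.
\end{prop}

\noindent{\bf E) The constant sheaf of the closure of a class.}

In this part a complex on $gl(N,\C)$ is an object of the bounded constructible
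derived category, equivariant for conjugation. Given complexes $K_i$ on
$gl(N_i,\C)$, $i=1,2$, denote by $K_1*K_2$ their parabolic induction. It is the
direct image on $gl(N_1+N_2,\C)$ of the pullback of $K_1\boxtimes K_2$ to the
variety of pairs (matrix, invariant subspace of dimension $N_1$). This product
is associative and exact in each factor. Let $\delta_{\lambda,a}$ be the
skyscraper sheaf at $\lambda I\in gl(a,\C)$.

A product $\delta_{\lambda_1,b_1}*\ldots*\delta_{\lambda_l,b_l}$ does not depend
on the order of its factors. Indeed, perturb the $\lambda_s$ linearly into
distinct numbers. The varieties of pairs $(A,F)$ from part A) form a smooth
family, proper over the space of matrices. So the product is the complex of
nearby cycles of the constant sheaves of the perturbed diagonalizable classes,
and these do not depend on the order. Thus the product is the direct image of
the constant sheaf of $\tilde c'$, where $c'$ is the class with eigenvalues
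$\lambda_s$ and multiplicities $b_s$.

Set $\phi(i)=0$ for $i\leq 0$ and $\phi(i)=2i+\min(3,\lceil i/2\rceil)$ for
$i\geq 1$. This function is non-decreasing and subadditive, with $\phi(1)=3$ and
$\phi(2)=5$.

\begin{defi}
A complex has {\em level} $m$ if it can be obtained by finitely many extensions
from complexes $(\delta_{\lambda_1,b_1}*\ldots*\delta_{\lambda_l,b_l})[-k]$ with
$k\geq\phi(\max_sb_s-m)$.
\end{defi}

Level $m$ implies level $m+1$, and a product of complexes of level $m$ has level
$m$. If $K$ has level $m+i$ and $k\geq\phi(i)$, then $K[-k]$ has level $m$.

\begin{prop}\label{level}
If $m$ is the greatest multiplicity of a class $c$, then $\kk_{\bar c}$ has
level $m$.
\end{prop}

\subsection{Proofs of the propositions}\label{prprop}

\pf{Proposition~\ref{schubert}}

$1^0$. The spaces $L_s=\ker x\cap\im x^s$ form a flag in $\ker x$. The kernel of
$x^s$ on $\C^N/S$ has dimension $w_s(x)+\dim(S\cap L_s)-m$, while
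$w_s(c^-)=w_{s+1}(c)-m$. So $S\in{\cal S}_x$ if and only if
$\dim(S\cap L_s)\geq b_s:=m_{s+1}-t_s$ for all $s$. Since
$\dim L_s=w_{s+1}(x)-w_s(x)=b_s+t_{s+1}$, the cell $\nu$ meets this condition
exactly when $\nu_{m+1-b_s}\leq t_{s+1}$. This is (\ref{cells}). These
inequalities have a greatest solution, so they define a Schubert variety.

$2^0$. Decomposing into generalized eigenspaces shows that a fibre of
$\tX\to\X$ is a product of fibres of maps $\tilde c\to\bar c$ with $c$
nilpotent. The map $F\mapsto F_1$ sends the fibre over $x$ onto the simply
connected variety ${\cal S}_x$, and its own fibres are fibres for $c^-$. By
Smale's theorem \cite{Sm}, a proper surjective morphism with connected and
simply connected fibres is bijective on $\pi_0$ and $\pi_1$. Part 2) follows by
induction on $N$ and one more use of this theorem.~~~$\Box$

\pf{Proposition~\ref{ineq}}

$1^0$. Let $u=2$. Among the decompositions $\alpha=\beta+\gamma$ with given
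positive ranks choose one which minimizes $-(\beta,\gamma)$, i.e. maximizes
$\sum m'_{j,s}m''_{j,s}$. It suffices to show that its multiplicities $m'$,
$m''$ are non-negative. Suppose that on some leg they are not. Let $s$ be the
last index at which one of them is negative, say $m'_s<0$. As
$m'_s+m'_{s+1}+\ldots\geq 0$, one has $m'_k>0$ for some $k>s$. Replace
$(m'_s,m'_k)$ by $(m'_s+1,m'_k-1)$ and adjust $m''$. The components of $\beta$
and $\gamma$ stay non-negative, and $\sum m'm''$ grows by
$m_s-m_k+2(m'_k-m'_s-1)>0$. This is a contradiction.

$2^0$. Let $u>2$, all ranks being positive. By $1^0$,
$(\beta_1,\alpha-\beta_1)\leq-1$, so $(\beta_1,\beta_i)\leq-1$ for some $i>1$.
Replacing $\beta_1$, $\beta_i$ by their sum does not decrease
$\sum(1-q(\beta_k))$. Conclude by induction on $u$.

$3^0$. In general, discard the summands of rank $0$. Since $q\geq 1$ on them,
this does not decrease $\sum(1-q(\beta_k))$. Let $\tau$ be their sum. For the
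basis vector $e$ at a vertex $(j,s)$ one has
$(\alpha,e)=m_{j,s+1}-m_{j,s}\leq 0$. Hence $(\alpha-\tau,\tau)<0$ if
$\tau\neq 0$. So there are a remaining $\beta_i$ and a basis vector $e\leq\tau$
with $(\beta_i,e)\leq-1$, i.e. $q(\beta_i+e)\leq q(\beta_i)$. Move $e$ from
$\tau$ to $\beta_i$ and repeat until $\tau=0$.~~~$\Box$

\pf{Proposition~\ref{xikappa}}

$1^0$. Denote by $\Delta$ the expression (\ref{xi}) and by $\Delta_j$ its $j$-th
bracket. For $n'=1$ one has $\Delta_j=n-m_{j,s}$ for some $s$, so the least
value of $\Delta$ is $\kappa+2$. From now on $2\leq n'\leq n''$ and
$\rho:=n'n''/n$. The Cauchy-Schwarz inequality gives
\[ \sum_s\frac{m'_{j,s}m''_{j,s}}{m_{j,s}}
=n'-\sum_s\frac{(m'_{j,s})^2}{m_{j,s}}\leq\rho .\]
Hence $\Delta_j\geq\rho r_j$ and $\Delta\geq\rho\kappa$. The equality
$\Delta_j=\rho r_j$ requires that $m'_{j,s}=m_{j,s}n'/n$ and $m_{j,s}=m_{j,1}$
for all $s$.

$2^0$. For $n=4$ one has $\rho=1$. If moreover $\kappa=1$, then some $r_j$ is
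odd, and for this $j$ the inequality is strict. For $n=5$ one has
$\Delta_j\geq\lceil 6r_j/5\rceil\geq 4r_j/3$ when $r_j\leq 3$, and $\Delta_j=6$
when $r_j=4$. So $\Delta\geq\frac43(\kappa+10)-12>\kappa+1$. For $n\geq 6$ one
has $\rho\geq 4/3$, so $\Delta>\kappa$, and $\Delta>\kappa+1$ if $\kappa\geq 4$.
This proves part 1).

$3^0$. In part 2), $\kappa\geq-1$ by $(\beta_n)$, and
$\Delta_{p+1}=\rho(r_{p+1}+1)$. Thus $\Delta\geq\rho(\kappa+1)$, which settles
the case $\kappa\geq 0$. Let $\kappa=-1$ and $\Delta=0$. Then every class $c_j$,
$j\leq p$, has equal multiplicities, and $r_1+\ldots+r_p=n$. So exactly two of
these classes are non-scalar, both with multiplicities $(n/2,n/2)$. Then
$\sum d_j=2n^2-n$ with $n\geq 4$, which contradicts $(\alpha_n)$.~~~$\Box$

\pf{Proposition~\ref{same}}

Add to the bundles a frame at $a_0$. This is a pullback by a principal
$G$-bundle, so it does not change the homotopy fibre of $\pi$. It replaces $\fX$
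by $\tX$ and $\fB$ by a stack $\fB'$. In the additive case $\fB'=\prod Fl_j$ and
we are done.

In the multiplicative case $\fB'$ has the homotopy type of the classifying space
of topological framed parabolic bundles, see \cite{AB}. This space is
$\prod Fl_j\times\Lambda$. To find the classifying map of a family, join $a_0$
to the $a_j$ by paths forming a tree, extend the frame to a neighbourhood of the
tree, and read off the flags and the clutching loop along its boundary. For the
family over $\tX$ use the flat frame ${\bf e}$ outside the tree and along the
paths, and the frame ${\bf e}(z-a_j)^{-A_j}$ of Deligne's extension near $a_j$.
The flags are then the given ones. The clutching loop is a concatenation of
translates of the paths $e^{2\pi itA_j}$, which is canonically homotopic to
their pointwise product. So the classifying map is $\tilde\iota$ followed by the
homotopy equivalence $\tilde\PP\to\prod Fl_j\times\Lambda$.~~~$\Box$

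\pf{Proposition~\ref{pairs}}

The eigenvalues account for $u'$, and the decomposition into generalized
eigenbundles reduces the claim to nilpotent $Y$. Such a pair determines, and has
the same automorphisms as, the triple $(E,W,Y)$ where $W_a=\ker Y^a$. Let
${\cal A}_0$, resp. ${\cal A}_1$, be the sheaf of parabolic endomorphisms
sending each $W_a$ to $W_a$, resp. to $W_{a-1}$. Consider the stack of filtered
parabolic bundles with the given numerical data, equipped with a section of
${\cal A}_1$. Its dimension at $(E,W,Y)$ is at most $h^1-h^0$, where $h^i$ are
the dimensions of the hypercohomology of ${\rm ad}\,Y:{\cal A}_0\to{\cal A}_1$.

At the generic point of ${\bf P}^1$ the centralizer of $Y$ lies in ${\cal A}_0$
and has dimension
$\sum({\rm rank}\,W_a/W_{a-1})^2={\rm rank}\,{\cal A}_0/{\cal A}_1$. So the
cokernel of ${\rm ad}\,Y$ is a torsion sheaf and $h^2=0$. Hence
$h^1-h^0=-\chi({\cal A}_0/{\cal A}_1)$. Two flags in a vector space split
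simultaneously, so ${\cal A}_0/{\cal A}_1$ is the direct sum of the sheaves of
parabolic endomorphisms of the layers. Its Euler characteristic is
$\sum q(\beta_i)$.~~~$\Box$

\pf{Proposition~\ref{models}}

One has $\X\git G={\bf R}\git{\bf G}$ and $G'\cap{\bf G}_0=G_0$. Let ${\bf G}_0$
act on $\C$ by the inverse of the product of the determinants. By \cite{Ki},
$y\in{\bf R}^{st}$ if and only if the closure of ${\bf G}_0(y,1)$ in
${\bf R}\times\C$ misses ${\bf R}\times 0$. This can be tested inside a
saturated neighbourhood. For $y=[1,z]\in{\bf G}\times_{G'}\mu^{-1}(0)$ the
closure is ${\bf G}_0\times_{G_0}\overline{G_0(z,1)}$, since ${\bf G}_0G'$ is
closed in ${\bf G}$. On each factor of $G_0$ our character is a negative power
of the determinant. By the same criterion, $y\in{\bf R}^{st}$ if and only if $z$
is stable. Dividing the stable parts by ${\bf G}_0$ gives the first claim.
Taking the fibre over the image of $x$ in the affine quotient by ${\bf G}_0$
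gives the second.~~~$\Box$

\pf{Proposition~\ref{level}}

$1^0$. The sheaf $\kk_{\bar c}$ is the $*$-product of the analogous sheaves for
the separate eigenvalues, so let $c$ be nilpotent. Call a closed invariant set
$Z$ of nilpotent $N\times N$-matrices {\em $m$-full} if with every $x$ it
contains the class with $w_s=\min(w_s(x),sm)$. Equivalently, every irreducible
component of $Z$ is the closure of a class with $w_1\leq m$. Unions and
intersections of $m$-full sets are $m$-full, and $m$-full sets are $(m+1)$-full.
The set $D_m$ of nilpotent matrices with $w_1\geq m$ is $m$-full.

Let $Q$ be the direct image on $gl(N,\C)$ of the constant sheaf of
$\{(x,\ell)\mid\ell\in{\bf P}(\ker x)\}$, let $\eta=c_1(\ell^*)$, and set
$B_m=\tau_{\geq 0}(Q[2m-2])$. On nilpotent matrices the non-zero cohomology
sheaves of $B_m$ are ${\cal H}^{2e}B_m=\kk_{D_{m+e}}$, $e\geq 0$, generated by
$\eta^{m-1+e}$. One has $\tau_{\geq 2e}B_m=B_{m+e}[-2e]$. We prove by induction
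on $N$, and then on $Z$, that

\smallskip
{\em if $Z$ is $m$-full, then $\kk_Z$ and $B_m|_Z$ have level $m$.}
\smallskip

For reducible $Z$ this follows from the Mayer-Vietoris triangle. Let $Z=\bar c$.
For $k>w_1(c)$ the complex $B_k|_Z$ is supported on the smaller $k$-full set
$Z\cap D_k$, so it has level $k$. Hence we may assume that $m=w_1(c)$. In view
of the triangle $B_{m+1}|_Z[-3]\to\kk_Z\to B_m|_Z$ and of $\phi(1)=3$, it is
enough to treat $B_m|_Z$.

$2^0$. The complex $P=\delta_{0,m}*\kk_{\overline{c^-}}$ has level $m$ by
induction on $N$. Its stalk at $x\in Z$ is $H^*({\cal S}_x)$. The Schur classes
$s_\nu(S^*)$ are global sections of its cohomology sheaves. At $x$, those
satisfying (\ref{cells}) form a basis and the others vanish. So $P$ has no odd
cohomology and
\[ {\cal H}^{2e}P=\bigoplus_{|\nu|=e}\kk_{Z_\nu},\]
where $Z_\nu\subset Z$ is the closed set defined by (\ref{cells}). For
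$\nu\neq 0$ it lies in $\{t_1\geq 1\}$, so it is smaller than $Z$.

Let $O$ be the open set $\{t_2=0\}\subset Z$ if $m_2=m$, and $O=\emptyset$
otherwise. For $\nu$ with at least two parts set $Z'_\nu=Z_\nu\setminus O$ if
$\nu=(1^e)$, and $Z'_\nu=Z_\nu$ otherwise.

$3^0$. {\em The set $Z'_\nu$ is $(m+i)$-full for $i=|\nu|-1$.}

Let $x\in Z'_\nu$. Passing to the class with $w_s=\min(w_s(x),s(m+i))$ replaces
$t_s$ by a number $t'_s$ which equals $t_s$ or is $\geq si$, because
$w_s(c)\leq sm$. In particular $t_2\geq 1$ implies $t'_2\geq 1$. Check the
$s$-th inequality (\ref{cells}) for $t'$. If $t'_{s+1}\neq t_{s+1}$, it holds
since $\nu_1\leq i$. If $t'_s\neq t_s$, then $s\geq 1$, and the left-hand side
is $0$ unless $\nu$ has more than $si+m-m_{s+1}$ parts. This happens only when
$\nu=(1^{i+1})$, $s=1$ and $m_2=m$. In that case $x\notin O$, so
$t'_2\geq 1=\nu_1$.

$4^0$. Now we remove the partitions with one part. One has
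$Z_{(e)}=\{t_1\geq e\}=Z\cap D_{m+e}$. Indeed, for $s\geq 1$ inequality
(\ref{cells}) is void unless $t_s=0$ and $m_{s+1}=m$. Then $w_s(x)=sm$ and
$w_{s+1}(x)\geq(s+1)m$, so $t_1=0$ by concavity.

Pull back to the triples $(x,\ell\subset S)$ and integrate over ${\bf P}(S)$.
This gives a morphism $Q|_Z[2m-2]\to P$ which sends $\eta^{m-1+e}$ to
$s_{(e)}(S^*)$. It factors through $B_m|_Z$ because $P$ lies in degrees
$\geq 0$. The cone $K$ of $B_m|_Z\to P$ therefore has as cohomology sheaves the
$\kk_{Z_\nu}$ for $\nu$ with at least two parts. It lies in degrees $\geq 4$. It
remains to show that $K[-1]$ has level $m$.

$5^0$. Next we remove the partitions $(1^e)$ over $O$. For $x\in O$, concavity
gives $m_{s+1}+t_{s+1}-t_s\leq w_2(x)-w_1(x)=m-t_1$ for $s\geq 1$. Thus
$t_s+m-m_{s+1}\geq t_1$, with equality for $s=1$. By (\ref{cells}),
$Z_{(1^e)}\cap O=D_{m+e}\cap O$.

On $O$ the spaces ${\cal E}=\ker x^2$ form an equivariant vector bundle of rank
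$2m$. Let $y=x|_{\cal E}$. Then $\ker y=\ker x$, and every $S\in{\cal S}_x$
contains $\im y=\ker x\cap\im x$ because $t_2=0$. So
$S^\perp\subset{\cal E}^*$ is an $m$-dimensional subspace of $\ker y^*$.

On $gl(2m,\C)$ the lines in the kernel of a matrix, and those in the kernel of
its transpose, give two small resolutions of $\{\det=0\}$. Both direct images
are its intersection complex, so they are equivariantly isomorphic. Hence $Q|_O$
is also the direct image from $\{(x,\ell)\mid\ell\in{\bf P}(\ker y^*)\}$.
Integration over ${\bf P}(S^\perp)$ gives a morphism $B_m|_O\to P|_O$. On stalks
it sends a generator of degree $2e$ to
$c_e({\cal E}^*/S^\perp)=s_{(1^e)}(S^*)$. Its composition with $P\to K$ factors
through $\tau_{\geq 4}$ and yields
\[ B_{m+2}|_O[-4]\longrightarrow K .\]
This morphism is injective on cohomology sheaves. Its cone $K'$ has the
cohomology sheaves $\kk_{Z'_\nu}$, in degrees $2|\nu|$.

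$6^0$. So $K[-1]$ is an extension of $B_{m+2}|_O[-5]$ and $K'[-1]$. The complex
$K'[-1]$ is an iterated extension of the $\kk_{Z'_\nu}[-2|\nu|-1]$. These have
level $m$ by $3^0$, the inductive hypothesis and the inequality
$\phi(|\nu|-1)\leq 2|\nu|+1$. The complex $B_{m+2}|_O$ is an extension of
$B_{m+2}|_Z$ and $B_{m+2}|_{Z\setminus O}[-1]$. They are supported on the
smaller $(m+2)$-full sets $Z\cap D_{m+2}$ and $(Z\setminus O)\cap D_{m+2}$, so
they have level $m+2$. As $\phi(2)=5$, the complex $B_{m+2}|_O[-5]$ has level
$m$.~~~$\Box$

\section{Proof of Theorem \protect\ref{main}}\label{prtm}

\pf{part 1)}

For diagonalizable classes $\tilde\iota=\iota$. In view of
Propositions~\ref{schubert} and \ref{xikappa}, part 1) follows from

\begin{tm}\label{flagged}
For arbitrary classes with $\xi\geq 1$ the map $\tilde\iota$ is
$(2\xi-1)$-connected.
\end{tm}

We prove this in $1^0$ -- $5^0$, working with $\pi$ as Proposition~\ref{same}
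allows. The (co)homology of $\fX$ is the $G$-equivariant one of $\tX$.

$1^0$. Let $\fB^\circ\subset\fB$ be the open set where $\End E=\C$. Set
$\fX^\circ=\pi^{-1}(\fB^\circ)$, $\Sigma=\fX\setminus\fX^\circ$ and
$d=1-2q(\alpha)$. A non-scalar endomorphism has at least two layers. By
Propositions~\ref{pairs} and \ref{ineq}, the pairs $(E,Y)$ with non-scalar $Y$
form a set of dimension $\leq 2-\xi-q(\alpha)$. So if
$\dim\End E=\epsilon\geq 2$ on a locally closed $S\subset\fB$, then
\begin{equation}\label{stratum}
\dim S+\epsilon\leq 2-\xi-q(\alpha).
\end{equation}
It follows that ${\rm codim}\,S\geq\xi$ and
$\dim\pi^{-1}(S)\leq\dim S+\epsilon-q(\alpha)\leq d-\xi+1$.

Since $\fB$ is smooth and $\fX^\circ\to\fB^\circ$ is an affine bundle,
{\em the map $\fX^\circ\to\fB$ is $(2\xi-1)$-connected.} Moreover,
$\dim\fX^\circ=d$ and $\dim\Sigma\leq d-\xi+1\leq d$. The number of equations
defining $\tX$ shows that every component of $\fX$ has dimension $\geq d$. So
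$\tX$ is a local complete intersection and $\fX$ has pure dimension $d$. Denote
by $[\fX]$ its fundamental class, with multiplicities, in Borel-Moore homology.

$2^0$. {\em The map $\cap[\fX]:H^i(\fX)\to H^{BM}_{2d-i}(\fX)$ is injective for
$i\leq 2\xi-2$.} We deduce this from a local statement. The two lemmas of this
section are proved in Section~\ref{prlm}.

\begin{lm}\label{duality}
For every local model $\U$ the map
$\cap[\U]:H^i(\U)\to H^{BM}_{2\dim\U-i}(\U)$ is bijective for $i<2\xi-2$ and
injective for $i=2\xi-2$.
\end{lm}

Let $\omega$ be the dualizing complex and let $K$ be the cone of the morphism
$\kk\to\omega[-2\dim\tX]$ on $\tX$ given by the fundamental class. The formation
of $K$ commutes with smooth pullback. The lemma says that the corresponding cone
on $\U_\varepsilon$ has no hypercohomology in degrees $<2\xi-2$. The same then
holds on $G\times_H\U_\varepsilon$, which is a fibre bundle over $G/H$. By
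Proposition~\ref{models}, the direct image of $K$ on $\X\git G$ lies in degrees
$\geq 2\xi-2$. Hence $H^i(\tX,K)$, and with it $H^i_G(\tX,K)$, vanishes for
$i<2\xi-2$. This gives the claim.

$3^0$. {\em The restriction $H^i(\fX)\to H^i(\fX^\circ)$ is injective for
$i\leq 2\xi-2$.} If $a$ is in its kernel, then $a\cap[\fX]$ comes from
$H^{BM}_{2d-i}(\Sigma)$. For $i<2\xi-2$ this group is $0$ by $1^0$. For
$i=2\xi-2$ it consists of combinations of irreducible components of $\Sigma$,
and we use

\begin{lm}\label{top}
Let $a\in H^{2\xi-2}(\fX)$. If $a\cap[\fX]=\sum n_Z[Z]$, the sum being over the
irreducible components of $\Sigma$ of dimension $d-\xi+1$, then all $n_Z$ are
$0$.
\end{lm}

In both cases $a\cap[\fX]=0$, so $a=0$ by $2^0$.

Together with $1^0$ this shows that $\pi^*:H^i(\fB)\to H^i(\fX)$ is bijective
for $i\leq 2\xi-2$ and injective for $i=2\xi-1$. In particular $\tX$ is
non-empty and connected, which finishes the case $\xi=1$.

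$4^0$. {\em For $\xi\geq 2$ the variety $\tX$ is simply connected.} The preimage
$\tX^\circ\subset\tX$ of $\fX^\circ$ is dense. It is simply connected, because
by $1^0$ it has a $3$-connected map to $\prod Fl_j\times\Lambda$. All orbit maps
$G\to\tX$ are homotopic and some factor through $\tX^\circ$, so they are trivial
on $\pi_1$.

Let $V=G\times_H\U_\varepsilon$ be one of the open sets of
Proposition~\ref{models}. The space $\U_\varepsilon$ is connected and simply
connected by Propositions~\ref{models} and \ref{schubert}, and $H$ is connected.
So $\pi_1(G)\to\pi_1(V)$ is onto, and every covering of $\tX$ is trivial over
$V$. By Lemma~\ref{duality} with $i=0$, the top Borel-Moore homology of
$\U_\varepsilon$ is one-dimensional. Hence $V$ is an irreducible analytic space
and $V\cap\tX^\circ$ is connected. A section of a covering over $\tX^\circ$
therefore extends over each $V$. The extensions agree by density, so every
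covering of $\tX$ has a section.

$5^0$. By $3^0$ the relative cohomology of $\pi$ vanishes in degrees
$\leq 2\xi-1$ over every prime field. The relative integral homology groups are
finitely generated, so they vanish in these degrees too. Both $\fX$ and $\fB$
are simply connected, and Whitehead's theorem shows that $\pi$ is
$(2\xi-1)$-connected. Theorem~\ref{flagged} and part 1) are proved.

\pf{part 2)}

$6^0$. Let ${\cal N}_j$ be the set of matrices with the characteristic
polynomial of $c_j$. It is the closure of a class. Let
$\X_{\cal N}\subset\prod{\cal N}_j\times\Lambda$ be the corresponding variety,
embedded by $\iota$. For a complex $K$ on $\prod{\cal N}_j$ denote by
$\Phi^i(K)$ the $i$-th hypercohomology of the pair
$(\prod{\cal N}_j\times\Lambda,\X_{\cal N})$ with coefficients in the pullback
of $K$. This is a cohomological functor, and
$\Phi^i(\kk_{\prod\bar c_j})=H^i(\PP,\X)$.

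For classes $c'_j\subset{\cal N}_j$ let $P'$ be the direct image of the constant
sheaf of $\prod\tilde c'_j$, and mark by a prime everything defined by them. By
proper base change, $\Phi^i(P')=H^i(\tilde\PP',\tX')$. Let $n\neq 4$. By
Theorem~\ref{flagged}, Proposition~\ref{xikappa} and (\ref{nonempty}), this
group vanishes for $i<\psi(\kappa')$, where
\[ \psi(\kappa')=\begin{cases}2\kappa'+4&\mbox{for }\kappa'\geq 4,\\
2\kappa'+2&\mbox{for }1\leq\kappa'\leq 3,\\
2\kappa'+1&\mbox{for }\kappa'\leq 0.\end{cases}\]

$7^0$. Apply Proposition~\ref{level} to each $c_j$ and restrict to
${\cal N}_j$. We see that $\kk_{\prod\bar c_j}$ is an iterated extension of
complexes $P'[-k]$ with
\[ k\geq\sum_j\phi(r_j-r'_j)\geq\phi(\kappa-\kappa').\]
Hence $H^i(\PP,\X)=0$ for
$i<\min_{\kappa'}\big(\psi(\kappa')+\phi(\kappa-\kappa')\big)$.

For $\kappa\geq 1$ the minimum is $\geq 2\kappa+2$. This is clear for
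$\kappa'\geq\kappa$. For $\kappa'<\kappa$ use $\psi(\kappa')\geq 2\kappa'+1$ and
$\phi(i)\geq 2i+1$, $i\geq 1$.

For $\kappa\geq 6$ the minimum is $\geq 2\kappa+4$. Indeed, the difference
$\phi(\kappa-\kappa')-2(\kappa-\kappa')$ is always $\geq 0$, it is $\geq 2$ for
$\kappa'\leq 3$, and it equals $3$ for $\kappa'\leq 0$.

For $n=4$ one can take $\psi(\kappa')=2\kappa'$, and the minimum is
$\geq 2\kappa$.

These bounds hold over every prime field. The spaces $\X$ and $\PP$ are simply
connected and have finitely generated homology groups. Whitehead's theorem now
gives part 2).

\pf{part 3)}

$8^0$. Here $\xi=\kappa+2\geq 1$ by Proposition~\ref{xikappa}, so $\iota$ is
$(2\kappa+3)$-connected by part 1). For $j\leq p$ let $E_j$ be the vector bundle
on $c_j$ with fibres $\im(A_j-\lambda_{j,1})$. Its rational Chern classes
$c_0,\ldots,c_{r_j}$ are all non-zero, as for the universal quotient bundle of a
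Grassmannian. The bundle $E=\bigoplus_{j\leq p}E_j$ has rank $n+\kappa+1$. By
the K\"unneth formula, $c_{\kappa+2}(E)\neq 0$ on $\PP$.

Over $\X$ the map $v\mapsto((A_j-\lambda_{j,1})v)_{j\leq p}$ embeds the trivial
bundle $\C^n$ into $E$. Indeed, a non-zero vector in its kernel would be a
common eigenvector of the whole tuple, which genericity excludes. The quotient
has rank $\kappa+1$, so $\iota^*c_{\kappa+2}(E)=0$. Thus $\iota^*$ is not
injective in degree $2\kappa+4$, and $\iota$ is not
$(2\kappa+4)$-connected.~~~$\Box$

\section{Proofs of the lemmas}\label{prlm}

\pf{Lemma~\ref{duality}}

$1^0$. For a regular function $f$ on a variety $V$ set
$E^k(V,f)=H^k_c(\{\re f\leq 0\})$. A closed half-space has no cohomology with
compact supports. This gives the following rule. Let $V\to S$ be a vector bundle
of rank $\rho$ and $f=g+\ell$, where $g$ comes from $S$ and $\ell$ is linear on
the fibres. Let $S_0\subset S$ be the set over which $\ell$ vanishes
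identically. Then
\begin{equation}\label{fourier}
E^k(V,f)=E^{k-2\rho}(S_0,g).
\end{equation}

$2^0$. Let $\fh\subset{\rm Lie}\,H$ consist of the elements of total trace $0$
and set $h=\dim\fh$. On $\Z_0$ the map $\mu_+$ takes values in $\fh$. One has
$\dim\Z_0=2\dim H-2q(\alpha)$ and $\dim\U=d+\dim H$, so $\U$ has codimension $h$
in $\Z_0$. Thus $[\U]$ is the pullback by $\mu_+$ of the Thom class of
$0\in\fh$.

For $Y\in\fh$ set $f_Y=\tr(Y\mu_+)$, and let
$\Gamma=\{(z,Y)\in\Z_0\times\fh\mid\re f_Y(z)\leq 0\}$. The direct image with
compact supports of $\kk_\Gamma$ on $\Z_0$ is $\kk_\U[-2h]$. Restriction to
$Y=0$ defines a morphism $\kk_\U[-2h]\to\kk_{\Z_0}$. It is the pullback of the
same morphism constructed for the identity map of $\fh$. The latter is bijective
on $H^*_c$ by (\ref{fourier}), so it is a non-zero multiple of the Thom class.
Since $H^i(\Z_0)=H^i(\U)$, the map in the lemma is, up to a non-zero factor, the
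transpose of the restriction
\[ H^k_c(\Gamma)\to H^k_c(\Z_0),\qquad k=2\dim\Z_0-i .\]
So it suffices to show that
\begin{equation}\label{goal}
H^k_c(\Gamma\cap\{Y\neq 0\})=0\quad\mbox{for }k>2(\dim\Z_0-\xi+1).
\end{equation}

$3^0$. Fix $Y\in\fh$. {\em For all but finitely many $a\in\C$ one has
$E^*(\Z,f_Y+at)=0$.}

At a critical point of $f=f_Y+at$ there is a Lagrange multiplier
$Y_0\in{\rm Lie}\,G_0$. This means that $(Y,Y_0)$ is an endomorphism of the
representation $(v,v^*)$ and that $a=\tr Y_0$. By stability every eigenvalue of
$Y_0$ is an eigenvalue of $Y$. So critical points exist for only finitely many
$a$. Take any other $a$.

By Alexander duality we must show that $H_*(\Z,\{\re f>0\})=0$. Choose a vector
field along which $\re f$ has derivative $1$. The core is compact and $f$
vanishes on it. So for some $\theta>0$ the flow exists up to time $\theta$ on a
neighbourhood of the core on which $|f|<\theta$. A dilation moves any relative
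cycle into this neighbourhood, and the flow then moves it into $\{\re f>0\}$.
Both motions preserve the set $\{\re f>0\}$, so the cycle is trivial.

$4^0$. Set $I_Y=\{(v,Y_0)\in R\times{\rm Lie}\,G_0\mid(Y,Y_0)\cdot v=0\}$.
{\em One has}
\begin{equation}\label{fibre}
E^k(\Z_0,f_Y)=0\quad\mbox{for }k>2(\dim\Z_0+\dim I_Y-\dim R).
\end{equation}

Take a generic $a$. By $3^0$,
$E^k(\Z_0,f_Y)=E^{k+1}(\Z\setminus\Z_0,f_Y+at)$. Let $\ell$ be the top degree in
which $E^*(\Z\setminus\Z_0,f_Y+at)$ is non-zero. On
$T^*R\times\C^*\times{\rm Lie}\,G_0$ consider the function
\[ f_Y+at+\tr(Y_0(\mu_0-tI))=\langle v^*,(Y,Y_0)\cdot v\rangle+t(a-\tr Y_0).\]
We compute the top degree of its groups $E^*$ in two ways.

Applying (\ref{fourier}) to the variable $Y_0$ leads to the set
$\{\mu_0=tI,\ t\neq 0\}$. As stability is automatic there, this is a principal
bundle over $\Z\setminus\Z_0$ with connected group $G_0$. So the top degree is
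$\ell+4\dim G_0$.

Applying (\ref{fourier}) to $v^*$ leads to the function $t(a-\tr Y_0)$ on
$I_Y\times\C^*$. Project to $I_Y$ the set where its real part is $\leq 0$. Over
$\{\tr Y_0\neq a\}$ the fibre is a closed half-plane without a boundary point,
whose $H^*_c$ lies in degree $1$. Over $\{\tr Y_0=a\}$ the fibre is $\C^*$, but
this set has dimension $<\dim I_Y$ since $a$ is generic. So the top degree is at
most $2\dim R+2\dim I_Y+1$.

Comparing the two results and using $\dim\Z_0=2\dim R-2\dim G_0$, one gets
(\ref{fibre}).

$5^0$. {\em The union of the $I_Y$, $Y\in\fh\setminus 0$, has dimension
$\leq\dim R+1-\xi$.}

Consider an element $(Y,Y_0)\in{\rm Lie}\,G'$ with $u$ layers, the $b$-th layer
having dimension $k_{b,i}$ at the vertex $i\in J$. Its conjugacy class has
dimension $\dim G'-\sum_{b,i}k_{b,i}^2$. Its kernel in $R$ has dimension
$\sum_b\sum_{i\to i'}k_{b,i}k_{b,i'}$, the inner sum being over the arrows. Set
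$\beta_b=\sum_ik_{b,i}\dim S_i$; these vectors add up to $\alpha$. There are at
most $u$ eigenvalues, so the triples $(v,Y,Y_0)$ with such layers form a set of
dimension $\leq\dim G'+u-\sum q(\beta_b)$.

If $Y$ is not scalar, at least two of the $\beta_b$ have positive rank. By
Proposition~\ref{ineq} the dimension is then at most
$\dim G'+2-\xi-q(\alpha)=\dim R+2-\xi$. The set of triples is invariant under
adding a scalar to $(Y,Y_0)$, so the condition $\tr Y=0$ lowers its dimension
by $1$.

$6^0$. Partition $\fh\setminus 0$ into locally closed subvarieties $S$ on which
$\dim I_Y$ is constant. By (\ref{fibre}) and the Leray spectral sequence, the
part of $\Gamma$ over $S$ has no cohomology with compact supports above degree
$2(\dim S+\dim I_Y+\dim\Z_0-\dim R)$. By $5^0$ this number is at most
$2(\dim\Z_0-\xi+1)$. This proves (\ref{goal}).~~~$\Box$

\pf{Lemma~\ref{top}}

$1^0$. Suppose the contrary. Among the components with $n_Z\neq 0$ choose one,
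$Z$, for which $\dim\overline{\pi(Z)}$ is maximal. Choose a smooth
$S\subset\pi(Z)$, open and dense in $\overline{\pi(Z)}$, on which
$\dim\End E=\epsilon$ is constant. Then $\pi^{-1}(S)\subset\Sigma$ is an affine
bundle over $S$, so it is a smooth dense open subset of $Z$. In particular a
component of $\Sigma$ is determined by the closure of its image. By maximality
we can shrink $S$ so that it meets the image of no other component $Z'$ with
$n_{Z'}\neq 0$.

$2^0$. Since $\dim Z=d-\xi+1$, there is equality in (\ref{stratum}). So the
pairs $(E,Y)$ with $E\in S$ form an irreducible set of dimension
$2-\xi-q(\alpha)$. Apply Propositions~\ref{pairs} and \ref{ineq} to the type of
its generic point. They force $u'=u\geq 2$ and
$u-\sum q(\beta_i)=2-\xi-q(\alpha)$. Thus the generic $Y$ is semisimple and
defines a decomposition $E=E_1\oplus\ldots\oplus E_u$. All pairs of this type
form an irreducible set, of the same dimension. So the two sets have the same
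closure, and {\em every direct sum with the dimension vectors and degrees of the
$E_i$ lies in $\bar S$.}

Take such an $E=\bigoplus E_i\in S$. The block-diagonal part of a connection on
$E$ is again a connection with the prescribed residues. It gives a point
$z\in\tX$ fixed by the torus $T=(\C^*)^u\subset G$ which acts by scalars on the
summands. Denote by $\tilde Z\subset\tX$ the preimage of $Z$; it is smooth at
$z$. The $T$-fixed points of $\tX$ near $z$ are direct sums with the same
numerical data. They project into $\bar S$, hence into its open subset $S$, so
they lie in $\tilde Z$.

$3^0$. Let $U\subset\prod\tilde c_j$ be a small ball around $z$ on which the
compact torus $T_c\subset T$ acts linearly. In the $T_c$-equivariant Borel-Moore
homology of $\tX\cap U$ one has
\begin{equation}\label{loc}
a\cap[\tX]=n_Z[\tilde Z].
\end{equation}
The non-trivial weights on $U$ are among the characters $t_i/t_k$. Their Chern
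classes are non-zero in the polynomial ring $H^*(BT_c;\kk)$, whatever $\kk$ is.
Invert them. By the localization theorem, invariant locally closed subvarieties
of $U$ without fixed points no longer contribute to (co)homology.

The right-hand side of (\ref{loc}) stays non-zero. Indeed,
$(\tX\setminus\tilde Z)\cap U$ has no fixed points, so one can compute in the
manifold $\tilde Z\cap U$. There $[\tilde Z]$ is dual to the class $1$, which
restricts to $1$ at $z$.

The left-hand side becomes $0$. Indeed, $[\tX]$ is the pullback of the Thom
class under the equivariant map $U\to sl(n,\C)$ given by $\sum A_j$, resp. by
$\log(M_1\ldots M_{p+1})$. View it in $H^*_{T_c}(U,U\setminus\tX)$. By
localization it suffices to restrict it to the fixed ball $U^{T_c}$. There the
matrices are block-diagonal, and the eigenvalues of each block are constant. So
the map takes values in the subspace $\mathfrak l$ of block-diagonal matrices
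with every block of trace $0$. The restriction of the Thom class to
$\mathfrak l$ is a multiple of the Euler class of $sl(n,\C)/\mathfrak l$. This
representation contains the trivial one because $u\geq 2$, so its Euler class
is $0$. This contradiction proves the lemma.~~~$\Box$

\end{document}
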